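\documentclass[12pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\hh}{\hat{h}}

\title{Lower bounds for canonical heights of polynomial automorphisms of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent Let $\varphi$ be a polynomial automorphism of the affine plane, of dynamical degree $d\geq2$, defined over a number field. By analogy with conjectures of Lang and Silverman, the canonical height of a non-periodic point should be at least a constant multiple of the height of the conjugacy class of $\varphi$. We prove this for all integer points of all automorphisms defined over $\mathbb{Z}$, with a constant depending only on $d$. We also prove it for all rational points of all compositions of H\'enon maps with a given Jacobian, with a constant which depends in addition on the number $s$ of places of bad reduction. More precisely, we show that there are only $O(s^2\log^3 2s)$ points of small height. A lower bound of this kind was known for the maps $(x,y)\mapsto(y,x+y^d+b)$.
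\end{abstract}

\section{Introduction}
\noindent Let $K$ be a number field and let $h$ denote the absolute logarithmic Weil height. Let $\varphi\colon\A^2\to\A^2$ be a polynomial automorphism defined over $K$, and suppose that its dynamical degree $d=\lim_j(\deg\varphi^j)^{1/j}$ is at least $2$. Following Kawaguchi \cite{Ka1}, we put
\begin{displaymath}
\hh^{\pm}_\varphi(P)=\limsup_{j\to\infty}\frac{h(\varphi^{\pm j}(P))}{d^j},\qquad \hh_\varphi=\hh^+_\varphi+\hh^-_\varphi .
\end{displaymath}
The canonical height $\hh_\varphi$ vanishes exactly at the periodic points.

By a \emph{H\'enon map} we shall mean a composition $f=f_r\circ\cdots\circ f_1$, where
\begin{equation}\label{henon}
f_i(x,y)=(y,\,p_i(y)-a_ix),\qquad p_i(y)=y^{d_i}+\sum_{j=0}^{d_i-2}c_{i,j}y^j,\qquad d_i\geq2,\quad a_i\neq0 .
\end{equation}
Both its degree and its dynamical degree are equal to $d=d_1\cdots d_r$, and its Jacobian is $\delta=a_1\cdots a_r$. We call the $a_i$ and the $c_{i,j}$ the \emph{coefficients} of $f$, and we write $h(f)$ for the height of the affine point having them as coordinates. Friedland and Milnor \cite[Theorem 2.6]{FM} showed that $\varphi$ is conjugate over $\overline K$ to a H\'enon map $f$, and that there are finitely many choices for $f$. The least value of $h(f)$ will be denoted by $h_{\mathcal M}(\varphi)$. It is the height of $\varphi$ as a point of the moduli space.

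Lang conjectured that the canonical height of a non-torsion $K$-rational point of an elliptic curve is at least a constant multiple of the height of the curve. Silverman \cite[Conjecture 4.98]{Si2} made the same conjecture for rational maps of $\mathbb{P}^1$. With a constant depending on the number of places of bad reduction, these statements were proved by Silverman \cite{Si1} for elliptic curves, by Ingram \cite{In1} for $z^d+c$, by Looper \cite{Lo1} for polynomials and by Yap \cite{Ya} for rational maps.

For automorphisms of the plane the corresponding problem is to prove that
\begin{equation}\label{lang}
\hh_\varphi(P)\geq c\,(1+h_{\mathcal M}(\varphi))
\end{equation}
at every non-periodic point, with $c>0$ independent of $\varphi$. The question was raised for H\'enon maps by Ingram \cite{In2}; see also his section of the problem list \cite{Pr}. He proved (\ref{lang}) for the maps $(y,x+y^2+b)$, with $c$ depending on $K$ and on the number of places at which $b$ is not integral \cite[Theorem 1.4]{In2}. Mello \cite{Me} has recently extended this to $(y,x+y^d+b)$. As far as we know, these one-parameter families are the only ones which have been treated over number fields.

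In this paper we consider all automorphisms with $d\geq2$. The simplest consequence of our results is that (\ref{lang}) holds over $\mathbb{Z}$, with no restriction on the bad primes.

\begin{coroll}\label{corZ}
For every $d\geq2$ there is a constant $c(d)>0$ with the following property. If $\varphi$ is an automorphism of $\A^2$ of dynamical degree $d$ such that $\varphi$ and $\varphi^{-1}$ have coefficients in $\mathbb{Z}$, and if $P\in\mathbb{Z}^2$ is not periodic, then
\begin{displaymath}
\hh_\varphi(P)\geq c(d)\,(1+h_{\mathcal M}(\varphi)).
\end{displaymath}
\end{coroll}

Let $S$ be a set of $s$ places of $K$ which contains the archimedean ones, and let $R_S$ be the ring of $S$-integers. Our main theorem concerns rational points of H\'enon maps.

\begin{teo}\label{t1}
For every $d\geq2$ there are constants $c,C>0$, depending only on $d$, with the following property. Let $f$ be a H\'enon map of degree $d$ and Jacobian $\delta$ whose coefficients lie in $R_S$. Put $t=s$ if $h(\delta)\leq h(f)/3$, and $t=s\,(1+h(\delta))$ otherwise. Then
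\begin{equation}\label{count}
\#\left\{P\in\A^2(K)\ :\ \hh_f(P)\leq\frac{c\,(1+h(f))}{t^2\log 2t}\right\}\leq C\,t^2\log^3 2t,
\end{equation}
and every non-periodic point $P\in\A^2(K)$ satisfies
\begin{equation}\label{lower}
\hh_f(P)\geq \exp(-C\,t^2\log^3 2t)\,(1+h(f)).
\end{equation}
\end{teo}

In particular $t=s$ when $\delta$ is a root of unity, as it is in \cite[Theorem 1.4]{In2} and \cite{Me}. The constants do not depend on $K$. Hence a fixed H\'enon map has $O(D^2\log^3 2D)$ periodic points over any extension of $K$ of degree $D$, which is an analogue in dimension two of a theorem of Baker \cite{Ba}. Bounds for periodic points also follow from the local results of Pezda \cite{Pe}, but they involve the norm of a prime of good reduction, which can be exponential in $D$.

For integral points we do not need the map to be in the form (\ref{henon}).

\begin{teo}\label{t2}
For every $d\geq2$ there is a constant $C$, depending only on $d$, with the following property. Let $\varphi$ be an automorphism of $\A^2$ of dynamical degree $d$ and Jacobian $\delta$, such that $\varphi$ and $\varphi^{-1}$ have coefficients in $R_S$. Put $t=s\,(1+h(\delta))$. Then every non-periodic point $P\in R_S^2$ satisfies
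\begin{displaymath}
\hh_\varphi(P)\geq \exp(-C\,t^2\log^3 2t)\,(1+h_{\mathcal M}(\varphi)).
\end{displaymath}
\end{teo}

Theorem \ref{t2} is not a special case of Theorem \ref{t1}, because a H\'enon map conjugate to $\varphi$ may fail to be integral at an arbitrarily large number of places.

Ingram \cite[Conjecture 1.7]{In2} conjectured that two distinct orbits in a one-parameter family coincide for only finitely many parameters. For parameters which are integral outside a bounded number of places, this was proved in \cite[Theorem 1.8]{In2} and \cite[Corollary 1.2]{Me} for the families mentioned above. Theorem \ref{t1} gives the same conclusion for every non-constant family with constant Jacobian.

\begin{coroll}\label{corfam}
Let $Z$ be a geometrically irreducible affine curve over $K$. Let $f$ be a H\'enon map with coefficients in $K[Z]$, not all constant, and with Jacobian in $K^*$. Let $P,Q\in\A^2(K[Z])$ have distinct orbits, and let $s\geq1$. Consider the points $z\in Z(L)$, where $L/K$ is any finite extension, such that the coefficients of $f_z$ are integral outside a set of at most $s$ places of $L$ containing the archimedean ones. Then $P_z$ and $Q_z$ have the same orbit under $f_z$ for only finitely many of these $z$.
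\end{coroll}

The dependence on $h(f)$ in our bounds is best possible. Indeed, by iterating the inequality $h(f^{\pm1}(P))\leq d\,h(P)+O_d(1+h(f))$ one finds
\begin{equation}\label{upper}
\hh_f^\pm(P)\leq h(P)+O_d(1+h(f)),
\end{equation}
and the origin is not periodic for $(y,y^2+b-x)$ when $b\geq2$ is an integer. On the other hand, we do not prove (\ref{lang}) for all rational points with a constant depending only on $K$ and $d$: we have not been able to remove the dependence on $s$, nor the dependence on $\delta$ when $h(\delta)$ is comparable with $h(f)$.

Our strategy is the one of \cite{Si1}, \cite{Be}, \cite{Ba}, \cite{In2} and \cite{Ya}: points of small height cluster at a bad place, and this is compared with the product formula. We apply the product formula to a determinant formed with a basis adapted to the dynamics. This idea is due to Baker \cite{Ba} on the line, and was developed for polarized endomorphisms by Looper \cite{Lo2} and by Looper and Yap \cite{LY}. The main new step is Proposition \ref{pcl}, which shows that clustering produces a saving in the determinant, uniformly in the map and in the place. Its proof rests on the following observation. When a H\'enon map degenerates while its Jacobian does not, the recurrence satisfied by the coordinates of an orbit breaks in both directions. This leaves a finite system of equations, which always has at least two solutions. All the constants in Theorems \ref{t1} and \ref{t2} are effectively computable.

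\section{Clustering at a place}
Throughout the paper we use the following notation:
\begin{itemize}
\item[$f$] a H\'enon map (\ref{henon}) over $K$; the data $p_n,a_n,d_n,c_{n,j}$ are extended to all $n\in\mathbb{Z}$ with period $r$;
\item[$c,C$] positive constants depending only on $d$, not always the same;
\item[$v$] a place of $K$, with absolute value $|\cdot|$ extending a standard one on $\mathbb{Q}$;
\item[$\Cv$] the completion of an algebraic closure of $K_v$;
\item[$\omega_v$] $=[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}]$;
\item[$\epsilon_v$] $=1$ if $v$ is archimedean and $0$ otherwise, so that $\sum_v\omega_v\epsilon_v=1$;
\item[$\lambda_v$] $=\log\max\{1,|a_i|,|c_{i,j}|\}$, so that $\sum_v\omega_v\lambda_v=h(f)$;
\item[$H$] $=1+h(f)$.
\end{itemize}
For $P\in\A^2(\Cv)$ the limits $G_v^\pm(P)=\lim_j d^{-j}\log^+\|f^{\pm j}(P)\|$ exist, and $\hh_f^\pm=\sum_v\omega_vG_v^\pm$ on $\A^2(K)$; see \cite{Ka2}. We put $G_v=G_v^++G_v^-$. Note that
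\begin{equation}\label{iter}
\hh_f(f^j(P))=d^j\hh_f^+(P)+d^{-j}\hh_f^-(P)\leq d^{|j|}\hh_f(P)\qquad(j\in\mathbb{Z}).
\end{equation}

Let $x_0,x_1$ be the coordinates on $\A^2$. We define polynomials $x_n\in K[x_0,x_1]$ for all $n\in\mathbb{Z}$ by
\begin{equation}\label{rec}
p_n(x_n)=x_{n+1}+a_nx_{n-1}.
\end{equation}
Then $x_n\circ f=x_{n+r}$. We give $x_n$ two positive weights $w_n^+$ and $w_n^-$, defined by
\begin{displaymath}
w_1^+=1,\quad w_{n+1}^+=d_nw_n^+;\qquad w_0^-=1,\quad w_{n-1}^-=d_nw_n^- .
\end{displaymath}
Thus $w^\pm_{n+r}=d^{\pm1}w_n^\pm$. A monomial $\mu=\prod_nx_n^{e_n}$ has \emph{weights} $w^\pm(\mu)=\sum e_nw_n^\pm$ and \emph{length} $\sum e_n$. It is called \emph{reduced} if $e_n<d_n$ for every $n$. Expansions in a mixed radix are unique, so a reduced monomial is determined by either of its weights.

\begin{lemma}\label{lbasis}
The reduced monomials form a basis of $K[x_0,x_1]$. If $F\in\overline K[x_0,x_1]$ is not constant and $j\geq0$, then one of $F\circ f^j$, $F\circ f^{-j}$ has degree at least $d^j$.
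\end{lemma}
\begin{proof}
By (\ref{rec}), the homogeneous part of highest degree of $x_n$ is a non-zero multiple of $x_1^{w_n^+}$ if $n\geq1$, and of $x_0^{w_n^-}$ if $n\leq0$. Therefore that of a reduced monomial is a non-zero multiple of $x_0^ax_1^b$, where $a=\sum_{n\leq0}e_nw_n^-$ and $b=\sum_{n\geq1}e_nw_n^+$. Every pair $(a,b)$ of non-negative integers occurs exactly once. This proves the first assertion. It also shows that the degree of a polynomial is the largest degree of the reduced monomials in its expansion.

Some $x_n$ occurs in the expansion of $F$, so $x_{n\pm jr}$ occurs in that of $F\circ f^{\pm j}$. We have $\deg x_{n+jr}\geq d^j$ if $n\geq1$, and $\deg x_{n-jr}\geq d^j$ if $n\leq0$.
\end{proof}

We now fix a place $v$ and normalize the recurrence at $v$.

\begin{lemma}\label{lscale}
There is a sequence $\sigma_n\in\Cv^*$ of period $r$, with $0\leq\log|\sigma_n|\leq\lambda_v$, such that the polynomials $y_n=x_n/\sigma_n$ satisfy
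\begin{equation}\label{recy}
q_n(y_n)=\alpha_ny_{n+1}+\beta_ny_{n-1},\qquad q_n(y)=y^{d_n}+\sum_{j=0}^{d_n-2}q_{n,j}y^j,
\end{equation}
where $\alpha_n\beta_n\neq0$ and
\begin{equation}\label{norm}
\max\{|\alpha_n|,|\beta_n|,|q_{n,0}|,\ldots,|q_{n,d_n-2}|\}=1\qquad\text{for every }n.
\end{equation}
Moreover the number
\begin{displaymath}
\eta_v=\min\{-\log|\alpha_1\cdots\alpha_r|,\ -\log|\beta_1\cdots\beta_r|\}\geq0
\end{displaymath}
satisfies $\frac12\lambda_v-\log^+|\delta|\leq\eta_v\leq d\lambda_v$.
\end{lemma}
\begin{proof}
We have $\alpha_n=\sigma_{n+1}\sigma_n^{-d_n}$, $\beta_n=a_n\sigma_{n-1}\sigma_n^{-d_n}$ and $q_{n,j}=c_{n,j}\sigma_n^{j-d_n}$. In terms of $u_n=\log|\sigma_n|$, condition (\ref{norm}) reads
\begin{equation}\label{fix}
u_n=\max\left\{\frac{u_{n+1}}{d_n},\ \frac{u_{n-1}+\log|a_n|}{d_n},\ \max_j\frac{\log|c_{n,j}|}{d_n-j}\right\}.
\end{equation}
The right side is a contraction of ratio $1/2$ on the real sequences of period $r$, with the maximum norm. Hence (\ref{fix}) has a solution. Choosing for each $n$ a term which attains the maximum, we see that this solution satisfies an invertible linear system with rational matrix and with constant terms in the $\mathbb{Q}$-vector space $\log|\Cv^*|$. Thus $u_n\in\log|\Cv^*|$, and the $\sigma_n$ exist.

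Applying (\ref{fix}) where $u_n$ is smallest we get $\min u_n\geq0$, and applying it where $u_n$ is largest we get $\max u_n\leq\lambda_v$. Put $A=\sum_{n=1}^r(d_n-1)u_n$, so that $A\leq d\lambda_v$. The two numbers in the definition of $\eta_v$ are $A$ and $A-\log|\delta|$, whence $\eta_v=A-\log^+|\delta|$. Finally (\ref{fix}) shows that $\log|a_n|$ and $\log|c_{n,j}|$ are at most $d_nu_n\leq2A$, so $\lambda_v\leq2A$.
\end{proof}

We put $\gamma_v=\eta_v+\epsilon_v$. By Lemma \ref{lscale},
\begin{equation}\label{sumgamma}
\sum_v\omega_v\gamma_v\geq1+\max\left\{0,\ \tfrac12h(f)-h(\delta)\right\}.
\end{equation}
We shall use several times the following consequence of (\ref{norm}):
\begin{equation}\label{qbig}
|q_n(y)|\geq2^{-\epsilon_v}|y|^{d_n}\qquad\text{if }|y|>4^{\epsilon_v}.
\end{equation}

\begin{lemma}\label{lgrowth}
For every $P\in\A^2(\Cv)$ and every $n\in\mathbb{Z}$,
\begin{displaymath}
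\log^+|y_n(P)|\leq w_n^+G_v^+(P)+w_n^-G_v^-(P)+\epsilon_v\log4 .
\end{displaymath}
\end{lemma}
\begin{proof}
Put $Y_j=\log^+|y_j(P)|-\epsilon_v\log4$. If $Y_j>0$, then (\ref{recy}), (\ref{norm}) and (\ref{qbig}) give $\max\{Y_{j-1},Y_{j+1}\}\geq d_jY_j$. We may assume $Y_n>0$. Suppose that $Y_{n+1}\geq d_nY_n$. Then, by induction, $Y_{j+1}\geq d_jY_j$ for all $j\geq n$, so that $Y_j/w_j^+$ is non-decreasing for $j\geq n$. Taking $j=ir+1$ and letting $i\to\infty$, we obtain $Y_n/w_n^+\leq G_v^+(P)$. If instead $Y_{n-1}\geq d_nY_n$, we obtain $Y_n/w_n^-\leq G_v^-(P)$ in the same way.
\end{proof}

Next we consider finite pieces of the recurrence. Let $I=[n',n'']$ be an interval of integers. A \emph{system on $I$} is a set of equations
\begin{equation}\label{sys}
q_n(z_n)=\alpha_nz_{n+1}+\beta_nz_{n-1}\quad(n\in I),\qquad z_{n'-1}=z_{n''+1}=0,
\end{equation}
in the unknowns $z_n$, $n\in I$. Here $q_n$ has the shape in (\ref{recy}), but the \emph{parameters} $\alpha_n,\beta_n,q_{n,j}$ are arbitrary elements of a commutative ring. The parameters $\beta_{n'}$ and $\alpha_{n''}$ play no role, and by convention they are $0$.

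The leading terms $z_n^{d_n}$ of the equations (\ref{sys}) are pairwise coprime, so these equations form a Gr\"obner basis. Therefore the quotient algebra $\mathcal B_I$ is free of rank $D_I=\prod_{n\in I}d_n$, and the reduced monomials in the $z_n$ are a basis. For $l\in I$ let $\chi_{I,l}(X)$ be the characteristic polynomial of multiplication by $z_l$ on $\mathcal B_I$. Its coefficients are polynomials over $\mathbb{Z}$ in the parameters. Over an algebraically closed field, its roots are the values of $z_l$ at the solutions of (\ref{sys}).

We say that a subinterval $J=[j',j'']$ of $I$ is \emph{closed} if $\beta_{j'}=\alpha_{j''}=0$. In this case the equations indexed by $J$ involve only the unknowns indexed by $J$. Then $\mathcal B_I$ is a free $\mathcal B_J$-module, having as a basis the reduced monomials in the remaining unknowns, and so
\begin{equation}\label{closed}
\chi_{I,l}=\chi_{J,l}^{\,D_I/D_J}\qquad(l\in J).
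\end{equation}

\begin{lemma}\label{ltwo}
Consider a system on $I$ over an algebraically closed field of characteristic zero. Suppose that for each $n\in I$ the parameters $\alpha_n,\beta_n,q_{n,j}$ are not all zero. Then the system has at least two distinct solutions.
\end{lemma}
\begin{proof}
By (\ref{closed}) we may replace $I$ by a minimal closed subinterval. If $I=\{n\}$, then $q_n(z)\neq z^{d_n}$. Since the roots of $q_n$ have sum zero, they are not all equal.

Now let $n'<n''$. By minimality, $\alpha_n\neq0$ for $n'\leq n<n''$ and $\beta_n\neq0$ for $n'<n\leq n''$. Put $z_{n'}=z$. The equations with $n<n''$ express $z_{n'+1},\ldots,z_{n''}$ as polynomials in $z$. Let
\begin{displaymath}
g(z)=z_{n''},\qquad F(z)=q_{n''}(z_{n''})-\beta_{n''}z_{n''-1}.
\end{displaymath}
Then $2\leq\deg g<\deg F=D_I$, and the solutions of the system correspond to the roots of $F$. Reading the equations backwards, we see that $z$ is a polynomial in $g(z)$ and $F(z)$. Hence the map $z\mapsto(g(z),F(z))$ is injective, and $g'$ and $F'$ have no common zero.

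Suppose that $F$ has a single root. After a translation of $z$, it is a multiple of $z^{D_I}$, and so $g'(0)\neq0$. Let $\zeta$ be a primitive root of unity of order $D_I$. The polynomial $g(\zeta z)-g(z)$ has a simple zero at $0$, and by injectivity it has no other zero. But its degree is $\deg g\geq2$, because $\zeta^{\deg g}\neq1$. This is a contradiction.
\end{proof}

The next lemma is a quantitative form of Lemma \ref{ltwo}.

\begin{lemma}\label{lsep}
There are numbers $\kappa_v\geq0$, with $\sum_v\omega_v\kappa_v\leq C$ and with $1\leq\kappa_v\leq C$ for archimedean $v$, which have the following property. If a system over $\Cv$ on an interval $I$ with $D_I\leq d$ satisfies (\ref{norm}) for every $n\in I$, then for some $l\in I$ the polynomial $\chi_{I,l}$ has two roots at distance at least $e^{-\kappa_v}$.
\end{lemma}
\begin{proof}
Regard the parameters other than $\beta_{n'}$ and $\alpha_{n''}$ as indeterminates. Put $\Psi_l(X)=\prod(X-\xi+\xi')$, where $\xi$ and $\xi'$ run independently through the roots of $\chi_{I,l}$, with multiplicity. The non-leading coefficients of the polynomials $\Psi_l$, $l\in I$, generate an ideal $\mathfrak a$ in the ring of polynomials over $\mathbb{Z}$ in the parameters.

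Let $\Theta$ be a product of parameters, one for each $n\in I$. By Lemma \ref{ltwo}, $\Theta$ vanishes at every complex zero of $\mathfrak a$. By the Nullstellensatz, $\nu\,\Theta^{i}\in\mathfrak a$ for some positive integers $\nu$ and $i$. For a given $d$ there are finitely many sequences $(d_n)_{n\in I}$ and finitely many products $\Theta$, so we can take $\nu$ and $i$ depending only on $d$.

For the given system we choose $\Theta$ with $|\Theta|=1$, as we may by (\ref{norm}). All parameters have absolute value at most $1$. If $v$ is non-archimedean, it follows that some non-leading coefficient of some $\Psi_l$ has absolute value at least $|\nu|$. Then the same holds for some root of $\Psi_l$, and we take $\kappa_v=-\log|\nu|$. The sum of these $\omega_v\kappa_v$ is $\log\nu$. If $v$ is archimedean, the same argument gives a root of absolute value at least $c$.
\end{proof}

We return to the recurrence (\ref{recy}). Let $k\geq2$ be an integer and put
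\begin{displaymath}
I_k=[1-kr,\,kr],\qquad N=d^{2k},\qquad m=d^{k-2}.
\end{displaymath}
Let $V$ be the span of the reduced monomials in the $x_n$ with $n\in I_k$, and let $W$ be the span of those in the $x_n$ with $-kr\leq n\leq kr+1$. We have $\dim V=N$ and $\dim W\leq d^2N$, and the elements of $W$ have degree at most $2d^{k+1}$. Over $\Cv$ we shall use the reduced monomials in the $y_n$ as bases of $V$ and $W$.

\begin{lemma}\label{lminor}
Let $1\leq l\leq2r$ and $b\in\Cv$. Multiplication by $(y_l-b)^m$ maps $V\otimes\Cv$ into $W\otimes\Cv$. Let $\mathfrak m(l,b)$ be the largest absolute value of an $N\times N$ minor of this map. Then
\begin{enumerate}
\item $\mathfrak m(l,b)\geq\exp(-3d^2\eta_v\,mN)$;
\item $\mathfrak m(l,b)\geq|\chi_{I_k,l}(b)|^m$, where the system on $I_k$ has the parameters of (\ref{recy}).
\end{enumerate}
\end{lemma}
\begin{proof}
A monomial in the $y_n$ is expanded in reduced monomials by repeated use of the rule
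\begin{displaymath}
y_n^{d_n}=\alpha_ny_{n+1}+\beta_ny_{n-1}-\sum_jq_{n,j}y_n^j .
\end{displaymath}
Each term on the right has smaller length than $y_n^{d_n}$, and neither of its weights is larger. The weight $w^+$ is preserved only by the first term, and $w^-$ only by the second.

Both weights of a reduced monomial $\mu$ of $V$ are less than $d^k$, and $mw_l^\pm\leq d^k$. So the reduced monomials in $(y_l-b)^m\mu$ have weights less than $2d^k$. Since $w_n^+\geq2d^k$ for $n>kr+1$ and $w_n^-\geq2d^k$ for $n<-kr$, they belong to $W\otimes\Cv$.

\emph{1.} The length of $y_l^m\mu$ is at most $m+2kd\leq3d^2m$. Hence the expansion of $(y_l-b)^m\mu$ contains a reduced monomial $\mu'$ with $w^+(\mu')=w^+(\mu)+mw_l^+$, whose coefficient is a product of at most $3d^2m$ factors $\alpha_n$. All its other monomials have smaller $w^+$. If we order the $\mu$ by $w^+$, the minor given by the monomials $\mu'$ is triangular. Its absolute value is at least $|\alpha_1\cdots\alpha_r|^{3d^2mN}$. Using $w^-$ we find in the same way a minor of absolute value at least $|\beta_1\cdots\beta_r|^{3d^2mN}$.

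\emph{2.} Consider the homomorphism $\Cv[y_0,y_1]\to\mathcal B_{I_k}$ with $y_0\mapsto z_0$ and $y_1\mapsto z_1$. Comparing (\ref{recy}) with (\ref{sys}), we see that it sends $y_n$ to $z_n$ for $n\in I_k$, and $y_{-kr}$, $y_{kr+1}$ to $0$. So it induces on $W\otimes\Cv$ the coordinate projection onto $V\otimes\Cv\cong\mathcal B_{I_k}$. The minor given by the monomials of $V$ is therefore the determinant of multiplication by $(z_l-b)^m$ on $\mathcal B_{I_k}$, which is $\pm\chi_{I_k,l}(b)^m$.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{pcl}
There is a constant $c_1>0$ depending only on $d$, and a set $T$ of places, each of which is archimedean or has $\lambda_v>0$, such that
\begin{equation}\label{sumT}
\sum_{v\in T}\omega_v\gamma_v\geq c\sum_v\omega_v\gamma_v
\end{equation}
and the following holds. For every $v\in T$ and every $k\geq2$, the set of points $P\in\A^2(\Cv)$ with $G_v(P)\leq c_1\gamma_v$ is covered by at most $C$ sets of the form
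\begin{equation}\label{cluster}
\{P:\ |y_l(P)-b|\leq\rho\},\quad\text{where }1\leq l\leq 2r,\ \ \rho>0,\ \ \mathfrak m(l,b)\geq\left(\rho\,e^{c_1\gamma_v}\right)^{mN}.
\end{equation}
\end{prop}
\noindent A set of the form (\ref{cluster}) will be called a \emph{$(v,k)$-cluster}.
\begin{proof}
Let $C_0\geq1$ be a large constant depending only on $d$; the constant $c_1\leq 1$ will be small in terms of $d$ and $C_0$. Let $T$ consist of the archimedean places and of the places with $\eta_v>C_0\kappa_v$. The latter have $\lambda_v>0$, by Lemma \ref{lscale}. The left side of (\ref{sumT}) is at least $1$, and it is at least $\sum_v\omega_v\gamma_v-C_0\sum_v\omega_v\kappa_v$. This proves (\ref{sumT}).

Suppose first that $v$ is archimedean and $\eta_v\leq C_0\kappa_v$. Then $\gamma_v\leq C$, and by Lemma \ref{lgrowth} the points in question satisfy $|y_1(P)|\leq C$. We cover this disc by a bounded number of discs of radius $\rho=\exp(-3d^2\eta_v-\gamma_v)$, and we conclude by Lemma \ref{lminor}, part 1.

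From now on let $\eta_v>C_0\kappa_v$. In particular $\gamma_v\leq2\eta_v$. Put $\theta=e^{-\eta_v/r}<1$. Note that any factor $C^{\epsilon_v}$ which appears below is at most $\theta^{-1/8}$, if $C_0$ is large enough. By the definition of $\eta_v$ we can choose $n'\in[1,r]$, and then $n''\in[n',n'+r-1]$, with
\begin{displaymath}
|\beta_{n'}|\leq\theta,\qquad|\alpha_{n''}|\leq\theta .
\end{displaymath}
Consider the system on $I=[n',n'']$ obtained from (\ref{recy}). Since $\theta<1$, condition (\ref{norm}) still holds when $\beta_{n'}$ and $\alpha_{n''}$ are replaced by $0$. By Lemma \ref{lsep} there is $l\in I$ such that $\chi=\chi_{I,l}$ has two roots at distance at least $e^{-\kappa_v}$. Let $D\leq d$ be the degree of $\chi$. We claim that the following statement is true:

\smallskip
\noindent$(*)$ \emph{if $(z_n)_{n\in I}$ satisfies the system on $I$ after terms of absolute value at most $\theta^{3/4}$ have been added to its first and last equations, then $|\chi(z_l)|\leq\theta^{1/2}$.}
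\smallskip

\noindent Indeed, the added terms can be absorbed in the parameters $q_{n',0}$ and $q_{n'',0}$. So $z_l$ is a root of a monic polynomial of degree $D$ whose coefficients differ from those of $\chi$ by at most $C^{\epsilon_v}\theta^{3/4}$. The coefficients of $\chi$ are bounded by $C^{\epsilon_v}$. It follows that $|z_l|\leq C^{\epsilon_v}$, and then that $|\chi(z_l)|\leq C^{\epsilon_v}\theta^{3/4}\leq\theta^{1/2}$.

Put $\rho_0=\theta^{1/(4d)}\in|\Cv^*|$ and $\rho=(d+1)^{\epsilon_v}\rho_0$. For each root $\xi$ of $\chi$ we choose $b_\xi\in\Cv$ such that $|b_\xi-\xi|\leq d^{\epsilon_v}\rho_0$ and $b_\xi$ is at distance at least $\rho_0$ from every root of $\chi$. In the non-archimedean case this is possible because the residue field is infinite, and in the archimedean case by comparing areas. Some root of $\chi$ is at distance at least $2^{-\epsilon_v}e^{-\kappa_v}$ from $b_\xi$. Thus
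\begin{equation}\label{chib}
|\chi(b_\xi)|\geq\rho_0^D>\theta^{1/2},\qquad|\chi(b_\xi)|\geq2^{-\epsilon_v}e^{-\kappa_v}\rho_0^{D-1}.
\end{equation}

Let $G_v(P)\leq c_1\gamma_v$. For $0\leq n\leq2r$ we have $w_n^\pm\leq d^2$, so Lemma \ref{lgrowth} gives $|y_n(P)|\leq\theta^{-1/4}$ if $c_1$ is small. Hence $\beta_{n'}y_{n'-1}(P)$ and $\alpha_{n''}y_{n''+1}(P)$ have absolute value at most $\theta^{3/4}$, and $(*)$ gives $|\chi(y_l(P))|\leq\theta^{1/2}<\rho_0^D$. So $y_l(P)$ is within $\rho_0$ of a root $\xi$, and $|y_l(P)-b_\xi|\leq\rho$. This gives a covering by at most $d$ sets.

It remains to bound $\mathfrak m(l,b)$ for $b=b_\xi$. Note that $I\subset I_k$. In the system on $I_k$ obtained from (\ref{recy}), we multiply the two parameters $\beta_{n'}$ and $\alpha_{n''}$ by a variable $\tau$, and leave all the others unchanged. Let $\Phi(\tau)$ be the value of $\chi_{I_k,l}(b)$ for the new system. It is a polynomial in $\tau$. For $\tau=0$ the interval $I$ is closed, so that $\Phi(0)=\chi(b)^{N/D}$ by (\ref{closed}). Applying (\ref{qbig}) to the largest coordinate, we see that every solution of the new system satisfies
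\begin{equation}\label{solbound}
\max_n|z_n|\leq4^{\epsilon_v}\max\{1,\theta|\tau|\}.
\end{equation}
Therefore $|\Phi(\tau)|=O(|\tau|^N)$ as $|\tau|\to\infty$, that is, $\deg\Phi\leq N$.

If $|\tau|\leq2^{\epsilon_v}$, then by (\ref{solbound}) the terms $\tau\beta_{n'}z_{n'-1}$ and $\tau\alpha_{n''}z_{n''+1}$ have absolute value at most $8^{\epsilon_v}\theta\leq\theta^{3/4}$. By $(*)$ and (\ref{chib}) no solution has $z_l=b$, and so $\Phi(\tau)\neq0$. Thus each root $\tau_i$ of $\Phi$ satisfies $|\tau_i|>2^{\epsilon_v}$, and
\begin{displaymath}
|\Phi(1)|=|\Phi(0)|\prod_i|1-\tau_i^{-1}|\geq2^{-\epsilon_vN}|\chi(b)|^{N/D}.
\end{displaymath}
By Lemma \ref{lminor}, part 2, and by (\ref{chib}), we obtain
\begin{displaymath}
\mathfrak m(l,b)^{1/(mN)}\geq2^{-\epsilon_v}|\chi(b)|^{1/D}\geq4^{-\epsilon_v}e^{-\kappa_v}\rho_0^{1-1/d}
=\rho\,\exp\left(\frac{\eta_v}{4rd^2}-\kappa_v-\epsilon_v\log(4d+4)\right).
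\end{displaymath}
Since $\epsilon_v\leq\kappa_v<\eta_v/C_0$ and $r\leq d$, this is at least $\rho\,e^{c_1\gamma_v}$ when $C_0$ is large and $c_1$ is small.
\end{proof}

\section{Points of small height}
We first show that points of small height which lie in the same clusters lie on a curve of small degree.

\begin{lemma}\label{ldet}
There is a constant $C_1$, depending only on $d$, with the following property. Let $k\geq2$, let $\Sigma\subset T$, let $h_0\geq 0$, and let $\mathcal Y\subset\A^2(K)$ be a set on which $\hh_f\leq h_0$. Suppose that, for every $v\in\Sigma$, the set $\mathcal Y$ is contained in one $(v,k)$-cluster, and that
\begin{equation}\label{gain}
\sum_{v\in\Sigma}\omega_v\gamma_v>C_1\left(k\,d^{-k}H+h_0\right).
\end{equation}
Then $\mathcal Y$ is contained in a curve of degree at most $2d^{k+1}$.
\end{lemma}
\begin{proof}
Suppose that no non-zero element of $W$ vanishes on $\mathcal Y$, and put $M=\dim W$. Then there are $P_1,\ldots,P_M\in\mathcal Y$ such that
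\begin{displaymath}
\Delta=\det\big(\mu(P_i)\big)\in K^*,
\end{displaymath}
where $\mu$ runs through the reduced monomials of $W$ in the $x_n$. For a place $v$, let $\Delta_v$ be the same determinant formed with the $y_n$. These monomials have length at most $Ck$, so Lemma \ref{lscale} gives $\log|\Delta|\leq\log|\Delta_v|+CMk\lambda_v$. Their weights are at most $d^{k+1}$, so by Lemma \ref{lgrowth} the entries in the $i$-th row of $\Delta_v$ have absolute value at most $e^{L_i}$, where
\begin{displaymath}
L_i=d^{k+1}G_v(P_i)+Ck\epsilon_v .
\end{displaymath}
Thus at every place
\begin{equation}\label{trivial}
|\Delta_v|\leq(M!)^{\epsilon_v}e^{L_1+\cdots+L_M}.
\end{equation}

Now let $v\in\Sigma$, and let $l,b,\rho$ define a cluster which contains $\mathcal Y$. Choose a minor of absolute value $\mathfrak m(l,b)$. We form a new basis of $W\otimes\Cv$ from the $N$ polynomials $(y_l-b)^m\mu$, with $\mu$ a reduced monomial of $V$ in the $y_n$, and the $M-N$ monomials which are not used in this minor. The change of basis multiplies $|\Delta_v|$ by $\mathfrak m(l,b)$. In the new determinant, $N$ of the columns have their $i$-th entry bounded by $\rho^me^{L_i}$. So the right side of (\ref{trivial}) may be multiplied by
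\begin{displaymath}
\rho^{mN}/\mathfrak m(l,b)\leq\exp(-c_1\gamma_v\,mN).
\end{displaymath}
Since $\log M!\leq CMk$, the product formula for $\Delta$ gives
\begin{displaymath}
0\leq CM\left(kH+d^kh_0\right)-c_1mN\sum_{v\in\Sigma}\omega_v\gamma_v .
\end{displaymath}
As $M\leq d^2N$ and $m=d^{k-2}$, this contradicts (\ref{gain}) if $C_1$ is large.
\end{proof}

A H\'enon map has no invariant algebraic curve \cite{BS}. We need the following quantitative form of this fact.

\begin{lemma}\label{lcurve}
Let $\Gamma\subset\A^2$ be a curve of degree at most $E$, possibly reducible, and let $J$ be an integer with $d^J>E$. There are at most $2JdE^2$ points $P\in\A^2(\overline K)$ such that $f^j(P)\in\Gamma$ for all $|j|\leq J$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be the union of the irreducible components $Z$ of $\Gamma$ over $\overline K$ with $f(Z)\not\subset\Gamma$. The curves $\Gamma'$ and $f^{-1}(\Gamma)$ have no common component. By B\'ezout's theorem their intersection $\mathcal F$ has at most $dE^2$ points.

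Let $P$ be as in the statement, and let $Z$ be a component of $\Gamma$ through $f^{-J}(P)$. By Lemma \ref{lbasis}, applied to an irreducible equation of $f^J(Z)$, one of the curves $Z$ and $f^{2J}(Z)$ has degree greater than $E$. So $f^{2J}(Z)\not\subset\Gamma$. Let $j\in[0,2J-1]$ be the first index with $f^{j+1}(Z)\not\subset\Gamma$. Then $f^j(Z)\subset\Gamma'$, and therefore $f^{j-J}(P)\in\mathcal F$. This leaves at most $2J\cdot\#\mathcal F$ possibilities for $P$.
\end{proof}

Both theorems will be deduced from the next proposition, in which the coefficients of $f$ are not assumed to be $S$-integers.

\begin{prop}\label{pcount}
Let $t=s\,(1+h(\delta))$; if $h(\delta)\leq h(f)/3$, one may also take $t=s$. Let $\mathcal X\subset\A^2(K)$ satisfy $f(\mathcal X)=\mathcal X$. Suppose that, for every $v\in T\setminus S$ and every $k\geq2$, the set $\mathcal X$ is contained in one $(v,k)$-cluster. Then (\ref{count}) and (\ref{lower}) hold with $\mathcal X$ in place of $\A^2(K)$.
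\end{prop}
\begin{proof}
The right side of (\ref{sumgamma}) is at least $H/6$ if $h(\delta)\leq h(f)/3$. Otherwise it is at least $1\geq H/(3+3h(\delta))$. In all cases (\ref{sumT}) gives
\begin{displaymath}
\sum_{v\in T}\omega_v\gamma_v\geq2c_2\,sH/t,
\end{displaymath}
where $c_2>0$ depends only on $d$. If the places outside $S$ contribute at least half of this sum, let $\Sigma=T\setminus S$. Otherwise let $\Sigma=\{v_0\}$, where $v_0\in T\cap S$ has the largest value of $\omega_v\gamma_v$. In both cases
\begin{displaymath}
\sum_{v\in\Sigma}\omega_v\gamma_v\geq c_2H/t .
\end{displaymath}
Put $c_3=\min\{c_1c_2,\ c_2/(3C_1)\}$ and $h_0=c_3H/t$. Let $k\geq2$ be the least integer with $k\,d^{-k}\leq c_3/t$. Then $d^k\leq Ct\log2t$, and (\ref{gain}) holds.

Let $\mathcal X_0$ be the set of points of $\mathcal X$ with $\hh_f\leq h_0$. In the first case Lemma \ref{ldet} applies to $\mathcal X_0$ directly. In the second case the points of $\mathcal X_0$ satisfy $G_{v_0}(P)\leq h_0/\omega_{v_0}\leq c_1\gamma_{v_0}$. By Proposition \ref{pcl}, $\mathcal X_0$ is then a union of at most $C$ sets to which Lemma \ref{ldet} applies. So in both cases $\mathcal X_0$ lies on a curve $\Gamma$ of degree at most $E$, where $E=Ct\log2t$.

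Choose $J$ with $E<d^J\leq dE$. If $P\in\mathcal X$ and $\hh_f(P)\leq h_0/(dE)$, then by (\ref{iter}) we have $f^j(P)\in\mathcal X_0\subset\Gamma$ for $|j|\leq J$. By Lemma \ref{lcurve} there are at most $2JdE^2\leq Ct^2\log^32t$ such points. This is (\ref{count}).

Finally, let $P\in\mathcal X$ be non-periodic, and let $n$ be the integer part of the right side of (\ref{count}). The points $P,f(P),\ldots,f^n(P)$ are distinct, so one of them has height greater than $h_0/(dE)$. By (\ref{iter}) we get $\hh_f(P)>d^{-n}h_0/(dE)$, which gives (\ref{lower}).
\end{proof}

\subsection{Proofs for H\'enon maps.}
\begin{proof}[Proof of Theorem \ref{t1}]
We have $\lambda_v=0$ for $v\notin S$, so that $T\subset S$. Hence Proposition \ref{pcount} applies to $\mathcal X=\A^2(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfam}]
Some coefficient of $f$ is a non-constant function on $Z$, and the coordinates of $P$ and $Q$ are algebraic over the field which it generates. So $h(P_z)$ and $h(Q_z)$ are $O(1+h(f_z))$. By (\ref{upper}) there is a number $B$, independent of $z$, such that the heights $\hh^\pm_{f_z}$ of $P_z$ and $Q_z$ are at most $B(1+h(f_z))$.

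Suppose that $Q_z=f_z^n(P_z)$, with $|n|$ minimal. Exchanging $P$ and $Q$ if necessary, we may assume $n\geq0$. The points $f_z^j(P_z)$ with $0\leq j\leq n$ are distinct, and
\begin{displaymath}
\hh_{f_z}(f_z^j(P_z))=d^{j-n}\hh^+_{f_z}(Q_z)+d^{-j}\hh^-_{f_z}(P_z)\leq B\left(d^{j-n}+d^{-j}\right)(1+h(f_z)).
\end{displaymath}
For the parameters $z$ under consideration, the number $t$ of Theorem \ref{t1} is bounded. Hence all but a bounded number of these points belong to the set in (\ref{count}), and so $n$ is bounded. For each $n$ the equation $Q_z=f_z^n(P_z)$ has finitely many solutions $z$, because it does not hold identically on $Z$.
\end{proof}

\subsection{Proofs for arbitrary automorphisms.}
We need to control the field of definition of the normal form, and the effect of the conjugacy on the canonical height.

\begin{lemma}\label{lconj}
Let $\varphi$ be an automorphism of $\A^2$ over $K$ of dynamical degree $d\geq2$. There are an extension $K'/K$ of degree at most $d-1$ and an automorphism $\psi$ over $K'$ such that $f=\psi\circ\varphi\circ\psi^{-1}$ is a H\'enon map and
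\begin{displaymath}
\hh_\varphi(P)\geq d^{-1}\,\hh_f(\psi(P))\qquad\text{for every }P\in\A^2(K').
\end{displaymath}
\end{lemma}
\begin{proof}
We follow the reduction in \cite{FM}, keeping track of the field. By the theorem of Jung and van der Kulk \cite{vdK}, the automorphism group of $\A^2$ over $K$ is the amalgamated product of the affine group and of the group of triangular maps $(x,y)\mapsto(ax+p(y),by+b')$, over their intersection $\mathcal T$. Since $d\geq2$, the map $\varphi$ is not conjugate to an element of either factor. So it is conjugate over $K$ to a cyclically reduced word of positive even length. Every affine map outside $\mathcal T$ lies in $\mathcal T\iota\mathcal T$, where $\iota(x,y)=(y,x)$. Therefore $\varphi$ is conjugate over $K$ to a composition of maps $(by+b',\,ax+p(y))$ with $\deg p\geq2$. Such a map is $(y,ax+p(y))$ followed by $(bx+b',y)$, and the latter map can be absorbed in the next factor, in cyclic order.

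We arrive at a recurrence (\ref{rec}) over $K$ in which the $p_n$ are arbitrary polynomials of degrees $d_n\geq2$. Translations of the $x_n$ over $K$ remove the terms of degree $d_n-1$. Let $b_n$ be the leading coefficient of $p_n$. To make the $p_n$ monic we divide $x_n$ by $\xi_n$, where $\xi_{n+1}=b_n\xi_n^{d_n}$ and $\xi_{r+1}=\xi_1$. These conditions amount to a single equation $\xi_1^{d-1}=b$ with $b\in K^*$. This gives $K'$, $\psi$ and $f$.

Let $F$ be the first coordinate of $\psi^{-1}$. We may replace $\psi$ by $f^i\circ\psi$ for any $i\in\mathbb{Z}$. So we can assume that some $x_n$ with $1\leq n\leq r$ occurs in the expansion of $F$ in reduced monomials. Let $u^\pm$ be the largest weight $w^\pm$ of a monomial in this expansion. Then $u^\pm\geq w_n^\pm\geq1/d$.

Put $Q=\psi(P)$, and let $v$ be a place of $K'$ with $G_v^+(Q)>0$. The sequence $|x_n(Q)|$ is unbounded as $n\to+\infty$, so it has arbitrarily large terms which exceed their predecessor. From such a term on, (\ref{rec}) shows that the sequence increases and that $\log|x_{n+1}(Q)|=d_n\log|x_n(Q)|+O(1)$. It follows that $\log|x_n(Q)|/w_n^+\to G_v^+(Q)$. Hence, for each reduced monomial $\mu$,
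\begin{displaymath}
d^{-j}\log|\mu(f^j(Q))|\longrightarrow w^+(\mu)\,G_v^+(Q)\qquad(j\to\infty).
\end{displaymath}
Distinct reduced monomials have distinct weights, so $d^{-j}\log|F(f^j(Q))|\to u^+G_v^+(Q)$. Now $F(f^j(Q))$ is the first coordinate of $\varphi^j(P)$. Summing over these places, we find $\hh^+_\varphi(P)\geq u^+\hh_f^+(Q)$. The same argument for negative iterates gives $\hh^-_\varphi(P)\geq u^-\hh_f^-(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $K'$, $\psi$ and $f$ as in Lemma \ref{lconj}. Then $f$ has Jacobian $\delta$, and $h(f)\geq h_{\mathcal M}(\varphi)$. Let $S'$ be the set of places of $K'$ above $S$; it has at most $(d-1)s$ elements. The set $\mathcal X=\psi(R_S^2)$ satisfies $f(\mathcal X)=\mathcal X$. We check that it satisfies the hypothesis of Proposition \ref{pcount} for $K'$ and $S'$.

Let $v\in T\setminus S'$, let $k\geq2$, and let $U$ be the closed unit bidisc in $\A^2(\Cv)$. Since $\varphi$ and $\varphi^{-1}$ are integral at $v$, we have $\varphi(U)=U$. So $\psi(U)$ is bounded and invariant under $f$ and $f^{-1}$, and $G_v$ vanishes on it. By Proposition \ref{pcl}, $\psi(U)$ is covered by finitely many $(v,k)$-clusters, say $|y_{l_i}-b_i|\leq\rho_i$.

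Put $F_i=y_{l_i}\circ\psi-b_i$. The supremum of $|F_i|$ on $U$ is the largest absolute value of a coefficient of $F_i$, and it is attained at every point whose reduction lies outside a certain curve. The residue field of $\Cv$ is infinite, so there is a point $P_0\in U$ at which all the $|F_i|$ attain their suprema. The point $\psi(P_0)$ lies in one of the clusters, and this cluster then contains the whole of $\psi(U)$. In particular it contains $\mathcal X$.

Proposition \ref{pcount} now gives (\ref{lower}) for the point $\psi(P)$, with $t$ replaced by a number which is at most $(d-1)t$. The theorem follows from Lemma \ref{lconj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
The Jacobian of $\varphi$ is a unit of $\mathbb{Z}$, so $h(\delta)=0$. We apply Theorem \ref{t2} with $K=\mathbb{Q}$, $S=\{\infty\}$ and $t=1$.
\end{proof}

\end{document}
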